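\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{conjectureA}[theoremA]{Conjecture}

\newcommand{\sm}{\setminus}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\title{Equivalent formulations of Thomassen's conjecture:\\
two prescribed edges, and graphs with claws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kabela, Ryj\'a\v{c}ek and Vr\'ana proved that Thomassen's conjecture on
$4$-connected line graphs holds if and only if any two vertices of a connected
claw-free graph are joined by a maximal path which is a Tutte path. We
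strengthen this equivalence in two directions. In claw-free graphs, one may ask
for a maximal Tutte cycle through two prescribed edges (which need not belong to
the graph), provided that some cycle passes through them; two cannot be replaced
by three. The statement on paths extends to all $\{K_{1,4},\text{dart}\}$-free
graphs, and to a class containing both the claw-free graphs and the line graphs
of hypergraphs of rank at most $3$.
\end{abstract}

\section{Introduction}
\label{s-introduction}

A path $P$ in a graph $G$ is a \emph{Tutte path} if no component of $G-V(P)$ has
more than $\min\{3,|V(P)|-1\}$ neighbors on $P$. Such paths and the analogous
cycles originate in Tutte's proof~\cite{Tutte} that $4$-connected planar graphs
are Hamiltonian. We are concerned with their role in the following problem.
(Statements taken from the literature carry letters, and new ones carry
numbers.)

\begin{conjectureA}[Thomassen \cite{Thomassen}]
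\label{c-thomassen}
All $4$-connected line graphs are Hamiltonian.
\end{conjectureA}

The conjecture is open; see~\cite{BRV} for a survey. Kaiser and
Vr\'ana~\cite{KV} confirmed it for $5$-connected line graphs of minimum degree
at least $6$. Ryj\'a\v{c}ek~\cite{Ryjacek} proved that it is equivalent to its
analogue for claw-free graphs, and \v{C}ada et al.~\cite{Cada} proved that it is
equivalent to the existence of Tutte cycles in $2$-connected claw-free graphs.
Call a graph \emph{Tutte-connected} if any two of its vertices $a,b$ are joined
by a Tutte path whose vertex set is inclusion-maximal among $(a,b)$-paths. Our
starting point is the following pair of results.

\begin{theoremA}[Li, Ozeki, Ryj\'a\v{c}ek and Vr\'ana \cite{Li}]
\label{t-li}
Conjecture~\ref{c-thomassen} holds if and only if every connected line graph of
a hypergraph of rank at most $3$ is Tutte-connected.
\end{theoremA}

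\begin{theoremA}[Kabela, Ryj\'a\v{c}ek and Vr\'ana \cite{Kabela}]
\label{t-kabela}
Conjecture~\ref{c-thomassen} holds if and only if every connected claw-free
graph is Tutte-connected.
\end{theoremA}

We strengthen the conclusion of Theorem~\ref{t-kabela}, and we enlarge its class
of graphs. Given a set $X$ of pairs of distinct vertices of $G$, add each pair
to $G$ as a new edge. A cycle through all the new edges is an \emph{$X$-cycle}
of $G$. It is \emph{maximal} if its vertex set is inclusion-maximal among
$X$-cycles, and it is \emph{Tutte} if each component of the rest of $G$ has at
most three neighbors on it. For $X=\{ab\}$, the $X$-cycles are just the
$(a,b)$-paths. The \emph{dart} is obtained by joining a new vertex to all four
vertices of $P_3\cup K_1$. Both the dart and $K_{1,4}$ contain an induced claw,
so each of the next two statements contains the one in Theorem~\ref{t-kabela}.

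\begin{conjecture}
\label{c-two}
Let $X$ consist of one or two pairs of vertices of a claw-free graph $G$. If $G$
has an $X$-cycle, then it has a maximal $X$-cycle which is Tutte.
\end{conjecture}

\begin{conjecture}
\label{c-dart}
Every connected $\{K_{1,4},\mathrm{dart}\}$-free graph is Tutte-connected.
\end{conjecture}

\begin{theorem}
\label{t-equivalence}
Conjectures~\ref{c-thomassen}, \ref{c-two} and~\ref{c-dart} are equivalent.
\end{theorem}

A graph is \emph{$2$-edge-Hamilton-connected} if it has a spanning $X$-cycle
whenever $1\le|X|\le2$. Ku\v{z}el, Ryj\'a\v{c}ek and Vr\'ana~\cite{Kuzel}
derived this property from Conjecture~\ref{c-thomassen} for $4$-connected line
graphs. For claw-free graphs, Ryj\'a\v{c}ek and Vr\'ana~\cite{RV} obtained the
case of two intersecting pairs (that is, $1$-Hamilton-connectedness). To our
knowledge, the case of disjoint pairs is new even for $4$-connected graphs.

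\begin{corollary}
\label{c-hamilton}
Conjecture~\ref{c-thomassen} holds if and only if every $4$-connected claw-free
graph is $2$-edge-Hamilton-connected.
\end{corollary}

Concerning Conjecture~\ref{c-dart}, Kaiser and Vr\'ana~\cite{KV3} point out that
no reduction of $K_{1,4}$-free graphs to line graphs of hypergraphs is known.
The closest earlier result we know of is the closure of~\cite{RVW} for a
different class, the $\{K_{1,4},K_{1,4}+e\}$-free graphs of minimum degree at
least $6$.

Both conjectures are handled by one theorem. It concerns graphs with a
\emph{frame}, a system of cliques which divides the vertices into \emph{light}
and \emph{heavy} ones (see Section~\ref{s-preliminaries}). Claw-free graphs have
a frame with all vertices light, and line graphs of hypergraphs of rank at most
$3$ have a frame as well.

\begin{theorem}
\label{t-main}
Assume Conjecture~\ref{c-thomassen}. Let $G$ be a graph with a frame, and let
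$X$ consist of one pair of vertices, or of two pairs of light vertices. If $G$
has an $X$-cycle, then it has a maximal $X$-cycle which is Tutte.
\end{theorem}

As in~\cite{Kabela}, we perform local completions and then cover the resulting
graph by cliques. The difference is that we fix $X$ first. This allows many more
completions, and it preserves the vertex sets of all maximal $X$-cycles. For a
single pair, the outcome is the following unconditional statement.

\begin{theorem}
\label{t-closure}
Let $a,b$ be vertices of a graph $G$ with a frame. There is a line graph $G'$ of
a hypergraph of rank at most $3$ such that $V(G')=V(G)$,
$E(G')\supseteq E(G)\sm\{ab\}$, and the maximal $(a,b)$-paths with at least
three vertices have the same vertex sets in $G$ and in $G'$. If $G$ is
claw-free, then rank at most $2$ suffices.
\end{theorem}

Section~\ref{s-preliminaries} contains the definitions and deduces
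Theorem~\ref{t-equivalence} from Theorem~\ref{t-main}. The closure is
constructed in Section~\ref{s-completions} and covered by cliques in
Section~\ref{s-cover}. Section~\ref{s-trails} finds cycles in graphs with such a
cover, using Theorem~\ref{t-li}, and Section~\ref{s-proof} completes the proof.
Theorem~\ref{t-kabela} is not used.

\section{Preliminaries}
\label{s-preliminaries}

Graphs are finite and simple. Multigraphs have no loops, and hypergraphs may
have repeated edges. A \emph{clique} is a set of pairwise adjacent vertices, a
\emph{hole} is an induced cycle of length at least $4$, and $\alpha(S)$ is the
independence number of the subgraph induced by $S$. A vertex is
\emph{simplicial} if its neighborhood is a clique, and it is a \emph{center} if
it has three pairwise non-adjacent neighbors. A vertex is \emph{complete} to a
set if it is adjacent to all its members. Two sets are \emph{anticomplete} if
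they are disjoint and no edge joins them. The \emph{local completion}
$G^*_v$, introduced in~\cite{Ryjacek}, arises from $G$ by making $N_G[v]$ a
clique.

Throughout, $X$ consists of at most two pairs. Their vertices are the
\emph{terminals}, and $T$ is the set of terminals. If the two pairs share a
vertex, we denote it by $z$; otherwise, all references to $z$ are to be ignored.
Put $T'=T\sm\{z\}$. The edges of an $X$-cycle which are not in $X$ are
\emph{ordinary}. (We allow the $X$-cycle of length $2$ formed by $X=\{ab\}$ and
an ordinary edge $ab$.)

If $C$ is a maximal $X$-cycle, then no component of $G-V(C)$ is adjacent to both
ends of an ordinary edge of $C$. Hence
\begin{equation}
\label{e-short}
\text{each component of $G-V(C)$ has at most $|V(C)|-1$ neighbors on $C$.}
\end{equation}
Thus, for $X=\{ab\}$, maximal $X$-cycles which are Tutte correspond exactly to
maximal $(a,b)$-paths which are Tutte paths. It also follows that, in a
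$4$-connected graph, a maximal $X$-cycle which is Tutte is spanning.

We use the standard description of line graphs by cliques.

\begin{theoremA}[see \cite{Berge}]
\label{t-berge}
A graph is a line graph of a hypergraph of rank at most $r$ if and only if its
edges are covered by a family of cliques with each vertex in at most $r$
members.
\end{theoremA}

Let $\cK$ be a set of cliques of $G$. For a vertex $v$, let $d(v)$ be the number
of members of $\cK$ containing $v$, and let $R(v)$ be the set of neighbors of
$v$ which lie in none of these members. We call $v$
\[
\text{\emph{light} if } d(v)+\alpha(R(v))\le2,\qquad
\text{\emph{heavy} if } d(v)=3 \text{ and } R(v)=\emptyset .
\]
The set $\cK$ is a \emph{frame} if every vertex is light or heavy. Note that a
light vertex is not a center, and that in a frame all vertices of $R(v)$ are
light. The empty set is a frame of every claw-free graph, and the case $r=3$ of
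Theorem~\ref{t-berge} also provides a frame. A third source of frames is the
next lemma, a variant of the decomposition of dart-free graphs due to Chv\'atal
et al.~\cite{CFSZ}.

\begin{lemma}
\label{l-dart}
A connected $\{K_{1,4},\mathrm{dart}\}$-free graph $G$ with $\alpha(G)\ge4$ has
a frame.
\end{lemma}

\begin{proof}
Let $y$ be a center with pairwise non-adjacent neighbors $l_1,l_2,l_3$. For any
such triple, each further neighbor of $y$ is adjacent to exactly one or to all
three of its vertices. Let $Q_i$ consist of $l_i$ and of the neighbors of $y$
whose only neighbor in the triple is $l_i$. Any vertex of $Q_i$ can replace
$l_i$ in the triple. It follows that $Q_1,Q_2,Q_3$ are pairwise anticomplete
cliques, and that the remaining neighbors of $y$ are complete to
$Q=Q_1\cup Q_2\cup Q_3$.

Consider the graph induced by the common neighbors of $l_1,l_2,l_3$, and let $J$
be its component containing $y$. By the above, adjacent vertices of $J$ define
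the same sets $Q_i$. Hence each vertex of $J$ has exactly the neighbors $Q$
outside $J$. Suppose that $J$ contains an induced $P_3$. Then a vertex outside
$J\cup Q$ with a neighbor in $Q$ would give a dart. So $V(G)=J\cup Q$ and
$\alpha(G)\le3$, a contradiction. Thus $J$ is a clique, and the maximal cliques
containing $y$ are the three sets $J\cup Q_i$.

Let $\cK$ be the set of maximal cliques which contain a center. Then all centers
are heavy. Let $v$ be any other vertex, and choose a center $y_K$ in each
$K\in\cK$ containing $v$. In the above notation for $y_K$, we have $v\notin J$.
So $K$ is the only maximal clique containing $v$ and $y_K$, and $y_K$ has no
neighbor in $N_G(v)\sm K$. Therefore the vertices $y_K$ are distinct, pairwise
non-adjacent, and have no neighbor in $R(v)$. As $v$ is not a center, it is
light.
\end{proof}

We can now deduce the equivalences from Theorem~\ref{t-main}.

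\begin{proof}[Proof of Theorem~\ref{t-equivalence} and
Corollary~\ref{c-hamilton}]
Assume Conjecture~\ref{c-thomassen}. Theorem~\ref{t-main} with the empty frame
gives Conjecture~\ref{c-two}. With Lemma~\ref{l-dart}, it gives
Conjecture~\ref{c-dart} for $\alpha(G)\ge4$. If $\alpha(G)\le3$, then every
maximal $(a,b)$-path is a Tutte path, by the argument of Chv\'atal and
Erd\H{o}s~\cite{CE}. Indeed, if a component had four neighbors on the path, then
the successors of three of them and a vertex of the component would be
independent.

Conversely, by~\eqref{e-short}, Conjecture~\ref{c-two} makes $4$-connected
claw-free graphs $2$-edge-Hamilton-connected, and Conjecture~\ref{c-dart} makes
them Hamilton-connected. Either property implies Conjecture~\ref{c-thomassen}.
\end{proof}

\section{Local completions and maximal $X$-cycles}
\label{s-completions}

Let $G$ be a spanning subgraph of $G'$. We say that $G'$ is \emph{equivalent} to
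$G$ if the vertex set of every maximal $X$-cycle of $G'$ is the vertex set of an
$X$-cycle of $G$. In that case, the maximal $X$-cycles of the two graphs have
the same vertex sets. Moreover, if such a cycle is Tutte in $G'$, then the
corresponding cycle is Tutte in $G$.

\begin{lemma}
\label{l-completion}
Let $v\ne z$ be a vertex of $G$ which is not a center, and let $Y$ be the set of
its neighbors which are neither centers nor terminals. Suppose that $G^*_v$ is
not equivalent to $G$.
\begin{enumerate}
\item[$(1)$] If $v\notin T$, then $N_G(v)$ contains two non-empty anticomplete
cliques whose union contains $Y$ and neither of which consists of a single
terminal.
\item[$(2)$] If $v\in T$, then $Y$ contains no hole.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a maximal $X$-cycle of $G^*_v$ such that no $X$-cycle of $G$ has
vertex set $V(C)$. Then $C$ uses an edge added by the completion, and so
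$N_G[v]\subseteq V(C)$ by maximality. Call an ordinary edge \emph{inner} if both
its ends are in $N_G[v]$. Keeping $V(C)$, choose $C$ with as many inner edges as
possible. Let $M$ be the set of vertices of $N_G(v)$ incident with an inner edge
of $C$.

We have $Y\subseteq M$. Indeed, if $y\in Y\sm M$, then the two neighbors of $y$
on $C$ lie outside $N_G[v]$. They are adjacent since $y$ is not a center. So we
can move $y$ into an inner edge, contrary to the choice of $C$.

Deleting the inner edges splits $C$ into paths (possibly single vertices), which
we call \emph{segments}. Let $M'$ be the set of ends of the segments not
containing $v$. If $v\notin T$, then $v$ alone is a segment and $M'=M$. If
$v\in T$, then a segment leads from $v$ to some $q\in M$, and $M'=M\sm\{q\}$. In
both cases $M'\ne\emptyset$, since $|M|\ge2$.

A \emph{chain} is a path obtained by joining segments not containing $v$ end to
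end by edges of $G$. If the ends of a chain are equal or adjacent, then it can
be \emph{rotated}: each of its vertices in $M'$ is an end of a chain formed by
the same segments. Arrange the segments not containing $v$ into as few chains as
possible. Ends of different chains are non-adjacent, so there are at most two
chains.

Suppose that there are two. Since $v$ is not a center, each has equal or
adjacent ends. By rotation, their intersections with $M'$ are anticomplete, and
hence both are cliques. Neither is a single terminal, because a terminal never
forms a segment alone. This gives $(1)$. It also gives $(2)$, since a hole minus
the vertex $q$ would leave an induced $P_3$ in $M'$.

Suppose that there is one chain. If $v\notin T$, we join both its ends to $v$.
If $v\in T$ and one end is adjacent to $q$, we join this end to $q$ and the
other to $v$. Either way we obtain an $X$-cycle of $G$ on $V(C)$, a
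contradiction. So $v\in T$ and neither end is adjacent to $q$. Then the ends are
equal or adjacent, and rotation shows that $q$ has no neighbor in $M'$. Thus
$M'$ is a clique, and $(2)$ follows.
\end{proof}

A graph $G$ with a frame $\cK$ is \emph{closed} if $G^*_v$ is equivalent to $G$
only for simplicial vertices $v$, and every simplicial vertex $v$ lies in
exactly one member of $\cK$, namely $N_G[v]$.

\begin{lemma}
\label{l-closed}
Every graph with a frame has an equivalent closed supergraph in which all the
originally light vertices are light.
\end{lemma}

\begin{proof}
Given a vertex $v$, delete from $\cK$ all members containing $v$ and add
$N_G[v]$. We check that this is a frame of $G^*_v$ in which light vertices
remain light. The vertex $v$ itself is now light. For $u\notin R(v)\cup\{v\}$,
the number $d(u)$ does not increase and $R(u)$ gains no vertex. For $u\in R(v)$,
the number $d(u)$ increases by one and $R(u)$ becomes $R(u)\sm N_G[v]$. Adding
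$v$ to an independent subset of the latter set gives an independent subset of
the former, so $\alpha(R(u))$ decreases.

We apply this step at non-simplicial vertices $v$ as long as it produces an
equivalent graph. Then we apply it at each simplicial vertex. These last steps
do not change the graph, and they do not undo each other, since adjacent
simplicial vertices have the same closed neighborhood.
\end{proof}

\section{On closed graphs}
\label{s-cover}

Let $G^+$ be obtained from $G$ by making the two vertices of $T'$ adjacent if
$|T'|=2$, and by making each pair of $X$ adjacent if $|T'|=4$. Call an $X$-cycle
\emph{proper} if it contains a non-terminal. Clearly, $G$ and $G^+$ have the
same proper $X$-cycles.

For a family $\cL$ of subsets of $V(G)$ (repetitions allowed), $G_\cL$ is the
graph on $V(G)$ in which two vertices are adjacent when they share a member of
$\cL$. The \emph{incidence graph} $I(\cL)$ is the bipartite graph on
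$V(G)\cup\cL$ joining each member to its elements.

\begin{lemma}
\label{l-cover}
Let $G$ be closed, and let all terminals be light if $|X|=2$. Then there is a
family $\cL$ of cliques of $G^+-z$ with the following properties.
\begin{enumerate}
\item[$(1)$] Every vertex is in at most three members, and every light terminal
is in at most two. If $|X|\le1$, then every light vertex is in at most two.
\item[$(2)$] Every edge of $G-z$ with an end outside $T$ is an edge of $G_\cL$,
except that if $|T|=4$, some edges between a terminal and a non-terminal $v$ may
be missing. For each such $v$, called an \emph{exposed} vertex,
\begin{enumerate}
\item[$(a)$] $I(\cL)$ has four edge-disjoint paths from members containing $v$
to $T$;
\item[$(b)$] in $G_\cL$, the vertex $v$ has a neighbor in each pair of $X$, and
each terminal has a neighbor in the component of $G-T$ containing $v$.
\end{enumerate}
\item[$(3)$] If $z$ exists, then either $N_G(z)\sm T$ is covered by at most two
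members, or it is a hole $u_1\dots u_5$. In the latter case there are distinct
members $L_1,\dots,L_5$ such that each $u_i$ lies precisely in $L_{i-1}$ and
$L_i$ (indices modulo $5$), and one of these two is contained in
$T\cup\{u_1,\dots,u_5\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be obtained from $G$ by deleting the heavy vertices and adding, for each
$K\in\cK$, a new vertex $s_K$ adjacent to the light vertices of $K$. Each $s_K$
is simplicial, and $F$ is claw-free by the definition of a light vertex. While
working in $F$, we consider only the terminals which belong to $F$.

\begin{claim}
\label{cl-split}
If a vertex $v$ of $F-T$ is not simplicial in $F$, then $N_F(v)$ contains two
non-empty anticomplete cliques whose union contains $N_F(v)\sm T$ and neither of
which consists of a single terminal. For $t\in T'$, the set $N_F(t)\sm T$
contains no hole.
\end{claim}

\begin{proof}
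As $G$ is closed, a simplicial vertex of $G$ is simplicial in $F$. So $v$ is not
simplicial in $G$, and Lemma~\ref{l-completion} gives cliques $A_1,A_2$. If
$d(v)=0$, then $N_F(v)=N_G(v)$ and we are done. Otherwise $N_G(v)=Q_1\cup Q_2$,
where each $Q_i$ is a clique equal to $R(v)$ or to $K\sm\{v\}$ with
$v\in K\in\cK$. We may assume that $A_i\subseteq Q_i\sm Q_{3-i}$. Whenever $Q_i$
comes from $K\in\cK$, we delete the heavy vertices from $A_i$ and add $s_K$.
This yields the required cliques. The second assertion follows from
Lemma~\ref{l-completion}$(2)$, as no $s_K$ lies on a hole.
\end{proof}

Call the maximal cliques of $F-T$ \emph{cells}. By Claim~\ref{cl-split}, each
vertex of $F-T$ is in at most two cells, and two cells share at most one vertex.
A vertex lying in just one cell is \emph{pendant}. Thus $F-T$ is the line graph
of a triangle-free graph $H$, whose vertices are the cells and one leaf for each
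pendant vertex. We identify $V(F-T)$ with $E(H)$, and we note two facts about a
terminal $t$.
\begin{enumerate}
\item[(P1)] If $t$ is adjacent to a vertex lying in two cells, then $t$ is
complete to one of them.
\item[(P2)] If $t$ is adjacent to a pendant vertex $s$ of a cell $A$ but is not
complete to $A$, then there are two adjacent terminals whose only neighbor in
$A$ is $s$. We call them \emph{guards} of $s$.
\end{enumerate}
Here (P1) holds since $F$ is claw-free. In (P2), the vertex $s$ is not
simplicial. One of the cliques of Claim~\ref{cl-split} contains $A\sm\{s\}$, and
so the other consists of at least two terminals.

\begin{claim}
\label{cl-feet}
For $t\in T'$, the set $N_F(t)\sm T$ is the union of at most two sets, the
\emph{feet} of $t$, each of which is a cell or is \emph{short}. A short foot is
disjoint from the other foot and lies in a cell $A$ to which $t$ is not
complete. It has the form $\{s\}$ or $\{s,v\}=N_F(t)\cap A$, where $s$ is
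pendant and $v$ is not.
\end{claim}

\begin{proof}
View $Z=N_F(t)\sm T$ as a set of edges of $H$. It has no matching of size three,
and it is a forest by Claim~\ref{cl-split}. Call a cell \emph{full} if it is
contained in $Z$.

Suppose that a cell $A$ which is not full contains two non-pendant vertices of
$Z$. By (P1), their other cells $B,B'$ are full. Hence $Z$ contains a path of
length $4$ with interior vertices $B,A,B'$. An edge of $Z$ avoiding $B$ and $B'$
has at most one end on this path, and so it would create a matching of size
three. Thus $Z=B\cup B'$, and we are done.

We may therefore assume that a cell which is not full contains at most one
non-pendant vertex of $Z$. It also contains at most one pendant vertex of $Z$,
since two would have four guards, all different from $t$. By K\H{o}nig's
theorem, $Z$ is covered by at most two cells, each meeting $Z$. For each of
these cells $A$ we take the foot $Z\cap A$, unless this is a single non-pendant
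vertex; in that case we take the other cell of this vertex, which is full.
Finally, if a foot $\{s,v\}$ which is not a cell meets the other foot, then by
(P1) the other foot is the second cell of $v$, and we replace $\{s,v\}$ by
$\{s\}$.
\end{proof}

For each set $S$ which is a cell or a foot, let $T_S$ be the set of terminals
having $S$ as a foot. If $T_S$ is a clique of $G^+$ (possibly empty), we put
$S\cup T_S$ into $\cL$. Otherwise $|T|=4$ and $T_S$ meets both pairs of $X$.
Then we say that $S$ is \emph{split}, and we put into $\cL$ the two sets
$S\cup(T_S\cap e)$ with $e\in X$. These members cover all edges of $F-z$ with an
end outside $T$, and each terminal is in at most two of them.

\begin{claim}
\label{cl-load}
Every vertex is in at most four members. If a non-pendant vertex is in four,
then both its cells are split. If a pendant vertex $s$ is in four, then $|T|=4$,
$s$ shares a member with each terminal, and one of these members has the form
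$\{s,v,t\}$, where $\{s,v\}$ is a short foot of $t$. A non-pendant vertex of a
short foot is in just three members.
\end{claim}

\begin{proof}
Let $v$ lie in cells $A$ and $B$. If $v$ is in no short foot, the assertion is
clear. Let $\{s,v\}\subseteq A$ be a short foot of $t$. The guards of $s$ are
not adjacent to $v$, and the other foot of $t$ avoids $v$. So all other feet
containing $v$ belong to a single terminal $t'$, and neither $A$ nor $B$ is
split. By (P1), $t$ is complete to $B$. Since $B$ is not a foot of $t$, it has
no pendant vertex. Thus a short foot of $t'$ containing $v$ lies in $A$. It
equals $\{s,v\}$, as there are not enough terminals for two more guards. In this
case $t$ and $t'$ are adjacent, since otherwise they would form a claw at $s$
with a vertex of $A\sm\{s,v\}$. Hence $v$ is in three members.

Now let $s$ be a pendant vertex of a cell $A$, lying in at least four members.
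Then $s$ is in a short foot, so it has guards. At most one member containing $s$
contains no terminal, and each terminal is in at most one of them. Thus
$|T'|\ge3$, which means that $|T|=4$. Let $j$ be the number of terminals with
foot $\{s\}$. These include the two adjacent guards, so $\{s\}$ gives at most
$\min\{j-1,2\}$ members. In total, $s$ is in at most
$1+\min\{j-1,2\}+(4-j)\le4$ members. Equality requires that $T_A=\emptyset$,
that $j\le3$, and that each of the other $4-j$ terminals has its own member
$\{s,v,t\}$.
\end{proof}

We now delete each vertex lying in four members from one of them. This can
happen only if $|T|=4$.

A pendant vertex $s\in A$ is deleted from a member $\{s,v,t\}$ given by
Claim~\ref{cl-load}. Only the edge $st$ is lost. The three other terminals still
share members with $s$, which gives three paths of length one for $(a)$. The
fourth path is $A,v,\{v,t\},t$. Property $(b)$ is clear.

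For non-pendant vertices we make two choices in advance. First, we choose
distinct representatives of the cells of size at least two; they exist by Hall's
theorem, as each vertex is in at most two cells. Second, for each component of
$F-T$ we order the pairs of $X$ so that the first pair has at least as many
terminals adjacent to the component as the second. Each split cell then has a
\emph{first} and a \emph{second} member.

Let $v$ lie in two split cells $A$ and $B$, named so that the representative $p$
of $A$ is not $v$. We delete $v$ from the second member of $A$. First members
stay intact, so only edges from $v$ to the second pair can be lost. The three
remaining members containing $v$ each contain a terminal, and a fourth path
leads from the first member of $A$ through $p$ and the second member of $A$ to a
terminal. This proves $(a)$ and the first part of $(b)$. If only one terminal of
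the second pair is adjacent to the component of $v$, then it lies in the second
member of $B$, and $v$ is not exposed. Otherwise all four terminals are adjacent
to this component. They remain so, as no member loses all its non-terminals.
This proves $(b)$.

It remains to return from $F$ to $G$. A terminal adjacent to $s_K$ is complete
to the cell of $s_K$. Hence $s_K$ lies in exactly one member, namely
$N_F[s_K]\sm\{z\}$, and no vertex has been deleted from it. We replace this
member by $K\sm\{z\}$. Now all edges of $G-z$ at heavy vertices are covered, and
each heavy vertex is in three members. The paths for $(a)$ avoid the vertices
$s_K$, and $(b)$ persists since these vertices are simplicial and pairwise
non-adjacent. If $|X|\le1$, then no set is split, and (P2) excludes short feet
of size two. So $(1)$ and $(2)$ hold.

For $(3)$, note that $Z=N_F(z)\sm T$ has no matching of size three in $H$. If
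$Z$ is bipartite, then it is covered by at most two cells. The corresponding
members cover $N_G(z)\sm T$, because a heavy neighbor of $z$ lies in some $K$
with $s_K\in Z$. Otherwise $Z$ contains a $5$-cycle. It has no other edge, since
that would create a triangle or a matching of size three. In particular, $Z$
contains no pendant vertex. So $z$ has no heavy neighbor, and $z$ is not a
guard, whence there is no short foot of size two. We let $L_1,\dots,L_5$ be the
members given by the five cells on the cycle. The last assertion of $(3)$ is
(P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-closure}]
Apply Lemmas~\ref{l-closed} and~\ref{l-cover} with $X=\{ab\}$, starting from the
empty frame if $G$ is claw-free. The graph $G'=G_\cL$ differs from the closed
supergraph at most in the edge $ab$. The bounds on the rank follow from
Lemma~\ref{l-cover}$(1)$ and Theorem~\ref{t-berge}.
\end{proof}

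\section{Closed trails and line graphs of hypergraphs}
\label{s-trails}

In this section we assume Conjecture~\ref{c-thomassen}. Let $r$ be a vertex of
degree at most $4$ in a multigraph $H$, and let $\tau$ consist of one pair, or
of two disjoint pairs, of edges at $r$. A \emph{$\tau$-trail} is a closed trail
whose passages through $r$ are exactly the pairs in $\tau$. A counterpart of the
next lemma for subgraphs of essentially $4$-edge-connected cubic graphs appears
in~\cite{Kuzel}. We derive the general form from Theorem~\ref{t-li}, by the
familiar device of gluing copies of a graph.

\begin{lemma}
\label{l-trail}
If $H$ has a $\tau$-trail, then it has a $\tau$-trail $W$ such that at most
three edges leave each component of $H-V(W)$.
\end{lemma}

\begin{proof}
We use Theorem~\ref{t-li} in the following way. Take a connected hypergraph of
rank at most $3$, add a one-element edge at each vertex, and let $P$ be a
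maximal path between two given vertices of its line graph which is a Tutte path.
For every two consecutive edges on $P$, choose a common vertex and call it
\emph{visited}. By maximality, an edge lies on $P$ if and only if it contains a
visited vertex. Along a part of $P$ formed by edges of size at most two, the
visited vertices form a trail. The edges inside a connected set of unvisited
vertices lie in one component of the line graph minus $P$, so at most three
edges of $P$ meet such a set.

We may assume that $H$ is connected. First let $\tau=\{e_1e_2,e_3e_4\}$. Replace
each edge $pq$ of $K_{2,3}$ by a copy of $H-r$, attached to $p$ by $e_1,e_2$ and
to $q$ by $e_3,e_4$. Since $H$ has a $\tau$-trail, each copy carries two
edge-disjoint $(p,q)$-paths. So any two of the five original vertices are joined
by four edge-disjoint paths. Add a second one-element edge at an original
vertex, and let $P$ join the two one-element edges at this vertex. We obtain a
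closed trail such that at most three edges leave each component off the trail.
Hence it visits all five original vertices. As $K_{2,3}$ has no spanning closed
trail, some copy is crossed twice between its vertices $p$ and $q$. These two
crossings use all of $e_1,\dots,e_4$ and form the required $\tau$-trail.

Now let $\tau=\{e_1e_2\}$; we use induction on $|V(H)|$. The edges $e_1,e_2$
enter the same component $F$ of $H-r$. At most two edges leave any other
component, so we may assume that $F=H-r$. By adding edges at $r$, we may also
assume that $r$ is incident with exactly four edges $e_i=rv_i$.

Suppose that a bridge of $F$ separates $\{v_1,v_2\}$ from $\{v_3,v_4\}$, and let
$u$ be its end on the side of $v_1$. Replace the other side by two edges $ru$
and apply induction. The resulting trail serves for $H$ as well. Indeed, if it
contains $u$, then the deleted side is a component left by three edges. If not,
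then this side joins the component of $u$, and $e_3,e_4$ take the place of the
two edges $ru$.

So assume that there is no such bridge. Take three disjoint copies of $F$, and
let the hyperedge $f_i$ consist of the three copies of $v_i$. Let $P$ join $f_3$
to $f_4$. We show that $P$ contains an edge of each copy.

Otherwise, the edges of some copy lie in a component $D$ of the line graph minus
$P$. Each $f_i$ is in $D$ or is a neighbor of $D$, so $f_1$ or $f_2$ is in $D$.
Let $F'$ be a copy with a visited vertex, and let $S$ be the set of its vertices
contained in edges of $D$. This set is non-empty and has no visited vertex.
Hence some edge of $F'$ leaves $S$, and all such edges are neighbors of $D$.
Since $f_3$ and $f_4$ are neighbors too, exactly one edge of $F'$ leaves $S$,
and $f_1,f_2\in D$. Then the interior of $P$ lies in $F'$, so the copies of
$v_3,v_4$ in $F'$ are visited, while those of $v_1,v_2$ are in $S$. This gives
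an excluded bridge.

Consequently, $f_1$ and $f_2$ divide the interior of $P$ into three parts, one
in each copy. The middle part gives the required trail, since all four
hyperedges $f_i$ lie on $P$.
\end{proof}

Let $\cL$ be a family of cliques of $G$ with each vertex in at most three
members, and let $T\subseteq U\subseteq V(G)$. A component $D$ of $G-U$ is
\emph{small} if it has at most three neighbors, and each of them lies in at most
two members meeting $D$. A small component is \emph{thin} if there is a set
$\Delta$ of vertices of $I(\cL)$ such that
\begin{itemize}
\item $\Delta$ contains $V(D)$ and all members meeting $D$, but no terminal;
\item at most three edges of $I(\cL)$ leave $\Delta$, and each neighbor of $D$
is incident with one of them.
\end{itemize}
The translation between cycles and trails of the incidence graph in the next
proof follows~\cite{Li}.

\begin{lemma}
\label{l-cycle}
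Let $X\ne\emptyset$, let $G=G_\cL$ have an $X$-cycle, and let each terminal be
in at most two members. Then $G$ has an $X$-cycle $C$ such that $V(C)$ contains
a member of $\cL$ and all components of $G-V(C)$ are thin.
\end{lemma}

\begin{proof}
We extend $I(\cL)$ to a graph $H$. If $X=\{xz,zy\}$, we add the edges $xz,zy$ as
the only pair of $\tau$, and we put $r=z$. Otherwise we add a vertex $r$
adjacent to all terminals, and we pair its edges according to $X$. Then $r$ has
degree at most $4$, and all other vertices of $G$ have degree at most $3$ in
$H$.

An $X$-cycle gives a $\tau$-trail: route each ordinary edge through a member
containing it, and skip each vertex whose two edges received the same member.
Let $W$ be given by Lemma~\ref{l-trail}. It passes through each vertex of $G$ at
most once, and these vertices, in their order on $W$, form an $X$-cycle. We
insert every further vertex which lies in a member on $W$ at a passage through
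such a member. Let $C$ be the resulting $X$-cycle. It contains all members which
lie on $W$.

Let $D$ be a component of $G-V(C)$. Its vertices and the members meeting it lie
in one component $\Delta$ of $H-V(W)$. Consider a neighbor $u$ of $D$. If $u$ is
on $W$, then it is adjacent in $H$ to a member in $\Delta$. Otherwise
$u\in\Delta$, and $u$ is adjacent to a member on $W$. So $u$ is incident with an
edge leaving $\Delta$. Finally, $u$ is a terminal or lies in a member on $W$,
and such a member avoids $D$. Thus $D$ is thin.
\end{proof}

The next lemma takes care of maximality.

\begin{lemma}
\label{l-extend}
Let $X\ne\emptyset$, and let $U\supseteq T$ be contained in the vertex set of an
$X$-cycle of $G$. Suppose that $\cL$ covers all edges with an end outside $U$,
and that all components of $G-U$ are small. Then $G$ has a maximal $X$-cycle $C$
with $U\subseteq V(C)$ such that each component of $G-V(C)$ is thin or is a
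component of $G-U$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)\sm U|$. Let $C'$ be a maximal $X$-cycle containing
$U$. If $V(C')=U$, we are done. Otherwise, consider any component $D$ of $G-U$
met by $C'$. The edges of $C'$ with an end in $D$ form disjoint paths whose ends
are neighbors of $D$. Since $D$ has at most three neighbors, there is just one
path $P_D$, say from $p$ to $q$.

We apply Lemma~\ref{l-cycle} to the graph formed by the members meeting $D$,
with the following pairs. If $p,q$ are the only neighbors of $D$, we take
$\{pq\}$. If there is a third neighbor $w$ not on $P_D$, we take $\{pw,wq\}$. If
$w$ is on $P_D$, we add a new vertex $w'$ to the members containing $w$, take
$\{pq,ww'\}$, and identify $w'$ with $w$ afterwards. The hypotheses hold because
of $P_D$ and because $D$ is small.

In each case we obtain a $(p,q)$-path which meets $D$ and contains the same
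vertices of $U$ as $P_D$. The components of $D$ minus this path are thin also
with respect to $\cL$. Indeed, their sets $\Delta$ consist of vertices of $D$
and of members meeting $D$, and all edges of $I(\cL)$ at these were present.
Replacing each $P_D$ by the new path gives an $X$-cycle whose vertex set $U'$
properly contains $U$. Each component of $G-U'$ is thin or is a component of
$G-U$, and we apply induction to $U'$.
\end{proof}

\section{Proof of Theorem~\ref{t-main}}
\label{s-proof}

We apply the results of Section~\ref{s-trails} to the family from
Lemma~\ref{l-cover}. What has to be checked is that the edges not covered by
this family do no harm.

\begin{proof}[Proof of Theorem~\ref{t-main}]
By Lemma~\ref{l-closed}, we may assume that $G$ is closed. If no $X$-cycle is
proper, then any $X$-cycle is maximal and has at most four vertices, so it is
Tutte by~\eqref{e-short}. We may thus assume that there is a proper $X$-cycle,
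and then all maximal ones are proper. Let $\cL$ be given by Lemma~\ref{l-cover}.

\medskip\noindent
\textbf{Case 1: $|T|=2$.}
The graphs $G$ and $G_\cL$ differ at most in the edge joining the terminals. By
Theorem~\ref{t-berge}, we can apply Theorem~\ref{t-li} to the component of
$G_\cL$ containing them.

\medskip\noindent
\textbf{Case 2: $|T|=4$.}
It suffices to find a set $U$ satisfying the hypotheses of Lemma~\ref{l-extend}
in $G^+$. If $G_\cL$ has an $X$-cycle, let $U$ be the vertex set of the cycle
given by Lemma~\ref{l-cycle}. By Lemma~\ref{l-cover}$(2a)$, no exposed vertex
lies in a thin component. So $U$ contains all exposed vertices, and it is as
required.

Otherwise, by Menger's theorem, a set $Y$ with $|Y|\le1$ meets all paths of
$G_\cL$ between the two pairs of $X$. Choose $Y$ minimal and put $U=T\cup Y$. If
a vertex $v$ is exposed, then Lemma~\ref{l-cover}$(2b)$ shows first that
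$Y\not\subseteq T$ and then that $Y=\{v\}$. Hence $\cL$ covers all edges with an
end outside $U$. The neighbors of a component $D$ of $G-U$ lie in the union of
$Y$ and one pair, so there are at most three. If $Y\subseteq T$, we are done.

Let $Y=\{w\}$ with $w\notin T$. By minimality, $G_\cL$ has a path between the
pairs, and it passes through $w$. Take two members containing its two edges at
$w$. If $D$ met both, the path could be rerouted to avoid $w$. So $w$ is in at
most two members meeting $D$, and $D$ is small. Finally, a proper $X$-cycle of
$G$ contains a path between the pairs which has interior vertices, none of them
a terminal. If this path avoided $w$, it would be a path of $G_\cL-Y$. So the
cycle contains $U$.

\medskip\noindent
\textbf{Case 3: $|T|=3$.}
If $N_G(z)\sm T$ is covered by at most two members, let $\cL'$ arise from $\cL$
by adding $z$ to these members. Otherwise, take $u_i$ and $L_i$ from
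Lemma~\ref{l-cover}$(3)$, and put $I_0=I(\cL)-\{u_1,\dots,u_5\}$. Call $L_i$
\emph{linked} if its component in $I_0$ contains a terminal or another $L_j$.
Since $5$ is odd, we can choose the numbering so that $L_5$ and $L_1$ are both
linked or both not linked. We then obtain $\cL'$ by adding $z$ to $L_2$ and
$L_4$.

No $X$-cycle uses an ordinary edge at $z$, so $G$ and $G'=G_{\cL'}$ have the
same proper $X$-cycles. By Lemmas~\ref{l-cycle} and~\ref{l-extend}, there is a
maximal $X$-cycle $C$ such that all components of $G'-V(C)=G-V(C)$ are thin in
$G'$. Suppose that one of them, say $D$, has four neighbors in $G$. Then $z$ is
a neighbor of $D$ in $G$ but not in $G'$. So we are in the case of the hole,
$u_1$ is its only vertex in $D$, and $D$ has exactly three neighbors $u_2,u_5,y$
in $G'$. Let $\Delta$ witness that $D$ is thin. Each of $u_2,u_5,y$ is incident
with one of the three edges leaving $\Delta$, and no other vertex of $G$ is.

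Suppose that $L_5$ and $L_1$ are not linked. Then $y$ lies in the component of
$I_0$ containing one of them, say $L_1$. The vertices of $G$ in this component
include no terminal, and their only outside neighbors in $G_\cL$ are $u_1$ and
$u_2$. As $C$ contains $y$ and the terminals, it passes through both $u_1$ and
$u_2$. This contradicts $u_1\in V(D)$.

Hence $L_5$ and $L_1$ are linked. By symmetry, we may assume that
$L_5\subseteq T\cup\{u_5,u_1\}$. Being linked, $L_5$ contains a terminal, which
must be $y$. So the edge leaving $\Delta$ at $y$ is $yL_5$. Since
$z\notin\Delta$ and no edge at $z$ or $u_3$ leaves $\Delta$, none of
$L_2,L_3,L_4$ is in $\Delta$. Take a shortest path in $I_0$ from $L_1\in\Delta$
to a terminal or to another $L_j$. It avoids $L_5$, whose neighbors in $I_0$ are
terminals, and so it ends outside $\Delta$. But it uses none of the three edges
leaving $\Delta$, a contradiction. Thus $C$ is Tutte in $G$.
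\end{proof}

\section{Concluding remarks}

Three examples show that Theorem~\ref{t-main} cannot be extended in the obvious
ways.
\begin{itemize}
\item Three pairs cannot be prescribed, even in line graphs. In the octahedron
$L(K_4)$, let $X$ consist of three edges of a hole. There is an $X$-cycle, but
each one misses a vertex adjacent to all four terminals.
\item For two pairs, the terminals cannot be allowed to be heavy. The join of
$K_4$ and three independent vertices has a frame formed by its three maximal
cliques, and it is $\{K_{1,4},\mathrm{dart}\}$-free. If $X$ is a perfect
matching of the $K_4$, then each $X$-cycle misses a vertex adjacent to all four
terminals.
\item The graph $K_{4,4}$ is $4$-connected and not Hamilton-connected. So heavy
vertices cannot be allowed to lie in four cliques, and $K_{1,4}$ cannot be
replaced by $K_{1,5}$ in Conjecture~\ref{c-dart}.
\end{itemize}

\medskip
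Sections~\ref{s-completions} and~\ref{s-cover} do not depend on
Conjecture~\ref{c-thomassen}, and they apply also to $X=\emptyset$. Thus a graph
with a frame has a spanning supergraph with the same circumference which is a
line graph of a hypergraph of rank at most $3$. Kaiser and Vr\'ana~\cite{KV3}
proved that such line graphs are Hamiltonian if they are $52$-connected. By
Lemma~\ref{l-dart} and the Chv\'atal--Erd\H{o}s theorem~\cite{CE}, every
$52$-connected $\{K_{1,4},\mathrm{dart}\}$-free graph is therefore Hamiltonian.

Our results do not decide Conjecture~\ref{c-thomassen}. We also do not know
whether it implies Conjecture~\ref{c-dart} for all connected $K_{1,4}$-free
graphs.

\end{document}
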